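\documentclass[reqno,12pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Permanent currents in simply connected planar superconductors]{On permanent currents in simply connected planar superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Ginzburg--Landau energy with a self-induced magnetic field, no applied field and no boundary constraint. Local minimizers that carry a current are known to exist in samples with holes, and Jimbo and Sternberg ruled them out in convex samples. We show that holes are not needed: there is a simply connected domain with real-analytic boundary which, for every small Ginzburg--Landau parameter $\kappa$, supports at least $c/\kappa$ such states. Its boundary is corrugated so as to act as a weak anchoring for the modulus of the order parameter.
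\end{abstract}

\maketitle

\section{Introduction}

This paper concerns currents that circulate indefinitely in a superconductor although no applied field drives them. In a ring, such a current is protected by the winding of the order parameter around the hole. In a planar sample without holes, any winding is carried by vortices, and these are attracted to the boundary, where they can leave. Jimbo and Sternberg \cite{JS} proved that a \emph{convex} planar sample indeed supports no permanent current. To our knowledge, it has remained open since then whether the same is true of every \emph{simply connected} planar sample. We show that it is not.

We first set up the problem, and then state the results as Theorems \ref{thm:1} and \ref{thm:2}. Let $\Omega\subset\R^2\cong\mathbb{C}$ be a bounded, smooth, simply connected domain. Lengths are measured in units of the coherence length, and $\kappa>0$ is the Ginzburg--Landau parameter. For $u\in H^1(\Omega;\mathbb{C})$ and $A\in H^1(\Omega;\R^2)$ the energy is
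\begin{equation}\label{eq:G}
G_\kappa(u,A):=\int_\Omega\left(|\nabla_Au|^2+W(|u|)+\kappa^2|\curl A|^2\right)dx,
\end{equation}
where $\nabla_A:=\nabla-iA$ and $W(t):=\frac12(1-t^2)^2$. Its critical points solve
\begin{equation}\label{eq:EL}
\left\{
\begin{alignedat}{2}
-\nabla_A^2u&=(1-|u|^2)u\quad&&\text{in }\Omega,\\
-\kappa^2\nabla^\perp\curl A&=\im(\bar u\nabla_Au)\quad&&\text{in }\Omega,\\
\nu\cdot\nabla_Au&=0,\quad \curl A=0\quad&&\text{on }\partial\Omega.
\end{alignedat}
\right.
\end{equation}
A \emph{permanent current} is a local minimizer of $G_\kappa$ in $H^1\times H^1$ whose supercurrent $\im(\bar u\nabla_Au)$ is not identically zero. In \cite{JS} lengths are scaled differently and the magnetic energy is integrated over $\R^2$. This makes no difference here. After a change of gauge, $A$ extends to $\R^2$ with no field outside $\Omega$, so a local minimizer of \eqref{eq:G} is also one for that functional.

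Our construction has a parallel in the work of Alama, Bronsard and van Brussel \cite{ABvB} on liquid crystals. They penalize only one component of $u$ on the boundary and leave the other free, and they show that this partial anchoring governs whether the vorticity lies in the interior or on the boundary. We work with the modulus of $u$ as the anchored component and the phase as the free one. Since \eqref{eq:G} contains no boundary term, the anchoring has to be produced by the shape of the sample.

Set $\mu:=10^{-5}$ and fix a Lipschitz function $a$ on $[0,1]$ with
\begin{equation}\label{eq:a}
a(0)=1,\qquad 0<a<1\ \text{on }(0,1],\qquad a=\tfrac23\ \text{on }[\mu,1],\qquad\int_0^\mu\frac{ds}{a(s)}=10^4 .
\end{equation}
Let $B_R$ be the disc of radius $R$ about the origin. For $n\ge2$ define the Jordan domain
\begin{equation*}
\Omega_n:=B_R\cup\bigcup_{j=1}^n\left\{(R+s)e^{i\theta}:\ 0\le s<1,\ \left|\theta-\frac{2\pi j}{n}\right|<\frac{\pi a(s)}{n}\right\}.
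\end{equation*}
This is a disc with $n$ teeth, each made of a very narrow neck and a wide head. Smoothing it gives our main result.

\begin{thm}\label{thm:1}
For every $R\geq10^6$ there are a simply connected domain $\Omega$ with real-analytic boundary and $B_R\subset\Omega\subset B_{R+2}$, a circle $\mathcal{C}\subset B_R$, and constants $\kappa_0>0$ and $0<c_1<c_2$ with the following property. For every $\kappa\in(0,\kappa_0]$ and every integer $N\in[c_1/\kappa,c_2/\kappa]$, there is a permanent current $(u,A)$ in $\Omega$ such that $u\ne0$ on $\mathcal{C}$ and
\begin{equation*}
\deg(u;\mathcal{C})=N.
\end{equation*}
\end{thm}

States with different $N$ are not gauge equivalent, so a single simply connected sample carries at least of the order of $1/\kappa$ permanent currents. Since $R$ may be as large as we like, the shape of the sample can be taken arbitrarily close to a disc in the Hausdorff distance. No attempt has been made to optimize the numerical constants.

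The second theorem contains the first and describes these states.

\begin{thm}\label{thm:2}
Let $R\ge10^6$. There are $\rho\in(R-1,R)$, $b>0$, $\e_0>0$ and a radial Lipschitz function $f_*\geq0$ on $B_R$ with zero set $\overline{B_\rho}$ such that the following holds. Let $n\geq2$, $\kappa>0$ and $N\in\mathbb{Z}$, let $\Omega\supset\Omega_n$ be a bounded, smooth, simply connected domain, and suppose that
\begin{equation}\label{eq:eps}
\e:=\frac1n+\big|(\Omega\cap B_{R+2})\setminus\Omega_n\big|+\kappa+|2\kappa N-b\rho^2|
\end{equation}
is at most $\e_0$. Then $G_\kappa$ has a local minimizer $(u,A)$ such that $u$ has no zero on the circle $|x|=(\rho+R)/2$ and has degree $N$ there. Moreover, as $\e\to0$,
\begin{equation*}
|u|\to f_*\ \text{ in }H^1(B_R),\qquad\kappa\curl A\to b\one_{B_\rho}\ \text{ in }L^2(B_R).
\end{equation*}
\end{thm}

Thus the flux fills a normal core $B_\rho$, and a thin superconducting sheath $\rho<|x|<R$ keeps it in. The part of the sample outside $B_{R+2}$ plays no role. The mechanism can be explained heuristically as follows. The teeth act on the disc through a surface energy $V(|u|)$, which is strictly convex near $0$ because of the necks. If $V(t)$ were $V(0)-2It+\mu t^2$, a thin sheath of width $\ell$ would cost about $V(0)-I^2\ell/(1+\mu\ell)$ per unit length. This is strictly convex in $\ell$, so the sheath prefers a uniform width and resists the drift of the core toward the boundary. The smallness of $\kappa$ is essential to the proof. We make no claim about type~II superconductors or about the equation without magnetic field.

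Permanent currents in multiply connected samples were constructed by Jimbo and Morita \cite{JM96}, Rubinstein and Sternberg \cite{RS}, and Jimbo and Zhai \cite{JZ}. In three dimensions they also exist in some simply connected samples, for instance when a vortex line is caught in a constriction \cite{JMS}. That mechanism has no planar counterpart. For simply connected planar domains, the earlier results we know of all assert nonexistence. Besides \cite{JS}, there are two for the equation without magnetic field, where stable nonconstant solutions are excluded in convex domains by Jimbo and Morita \cite{JM94}, and in a fixed simply connected domain at small coherence length by Serfaty \cite{Ser}. Stable vortices do occur if the constraint $|u|=1$ is imposed on the boundary; see Berlyand and Rybalko \cite{BR} and, closest to our setting, Berlyand, Misiats and Rybalko \cite{BMR}. Those states solve a different boundary value problem from \eqref{eq:EL}.

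Several of our tools are borrowed. The general plan follows Struwe \cite{Str} and the order of presentation follows \cite{ABvB}, although the estimates are different and the half-integer defects of \cite{ABvB} do not appear. Obtaining local minimizers from a limit problem is the method of Kohn and Sternberg \cite{KS}. Separating winding classes by an approximate degree goes back to Almeida \cite{Alm} and to \cite{BR}. The reduction of a comb to one-dimensional problems is classical \cite{BC}. So is the expulsion of the field from $\{u\ne0\}$ for small $\kappa$; see for example \cite{CGOS}. Our limit problem is of Alt--Caffarelli type \cite{AC}.

The remaining sections are arranged as follows. In Section \ref{sec:prelim} we compute the anchoring produced by the teeth, introduce a penalized problem and bound its minimum from above. In Section \ref{sec:eta} we prove an $\eta$-compactness theorem, which clears the sheath of vortices and quantizes the flux. In Section \ref{sec:wind} we show that the winding number equals $N$ and that the penalty is inactive. Section \ref{sec:lower} contains the lower bound and the proofs of the two theorems. Section \ref{sec:disc} solves the limit problem on the disc.

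\section{Effective Anchoring and Preliminary Facts}\label{sec:prelim}

Fix $R\geq10^6$. The constants $c,C>0$ may depend on $R$, on $a$ and on objects fixed in terms of these, but never on $\Omega$, $n$, $\kappa$ or $N$. On $[0,1]$ the function $W$ is decreasing, with $0\le W\le\frac12$ and $|W'|\le1$.

Let $m(s):=(1+s/R)a(s)$. The circle of radius $R+s$ meets $\Omega_n$ in a set of length $2\pi R\,m(s)$. By \eqref{eq:a},
\begin{equation}\label{eq:m}
m\le2,\qquad \frac{10^4}{2}\le\int_0^\mu\frac{ds}{m}\le10^4,\qquad\int_\mu^1m\,ds\ge\frac12,\qquad\int_\mu^1\frac{ds}m\le2 .
\end{equation}
The anchoring potential is defined for $t\in[0,1]$ by
\begin{equation*}
V(t):=\min\left\{J(g):g\in H^1(0,1),\ g(0)=t\right\},\qquad J(g):=\int_0^1\left(g'^2+W(g)\right)m\,ds.
\end{equation*}
Replacing $g$ by $\min\{|g|,1\}$ shows that there is a minimizer $\phi_t$ with values in $[0,1]$.

\begin{lem}\label{lem:V}
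The function $V$ is $2$-Lipschitz and $0\le V\le1$. For each $t\in[0,\frac12]$, the function $\phi_t$ is Lipschitz and there is $I_t\in[4\mu,1]$ such that
\begin{equation}\label{eq:convex}
V(\tau)\ge V(t)-2I_t(\tau-t)+\mu(\tau-t)^2\qquad\text{for all }\tau\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
Testing with a constant gives $V\le1$. Testing with $\min\{1,(\phi_t+\tau-t)_+\}$ gives $V(\tau)\le V(t)+2|\tau-t|$.

Let $t\le\frac12$ and $\phi=\phi_t$. Compare $\phi$ with the function $g$ that rises from $t$ to $1$ on $[0,\mu]$ with $mg'$ constant, and equals $1$ afterwards. This gives $J(\phi)\le2\cdot10^{-4}+\mu\le3\cdot10^{-4}$. By \eqref{eq:m}, we have $1-\phi\le2J(\phi)^{1/2}$ at some point of $[\mu,1]$, and the oscillation of $\phi$ on $[\mu,1]$ is at most $(2J(\phi))^{1/2}$. Hence $\phi\ge0.9$ on $[\mu,1]$.

The Euler--Lagrange equation reads
\begin{equation*}
m(s)\phi'(s)=\int_s^1m\phi(1-\phi^2).
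\end{equation*}
With $I_t:=m(0)\phi'(0)$ we get $0\le m\phi'\le I_t\le1$. Therefore $0.4\le\phi(\mu)-t\le10^4I_t$, that is, $I_t\ge4\mu$.

Now let $g=\phi_\tau$ and $w=g-\phi$. Since $g\geq0$,
\begin{equation*}
W(g)-W(\phi)-W'(\phi)w=\left(\tfrac12(g+\phi)^2-1+\phi^2\right)w^2\ge\left(\tfrac32\phi^2-1\right)w^2 .
\end{equation*}
Together with the Euler--Lagrange equation, this yields
\begin{equation*}
J(g)-J(\phi)+2I_tw(0)\ge K-\int_0^\mu mw^2,\qquad K:=\int_0^1mw'^2+\frac15\int_\mu^1mw^2 .
\end{equation*}
By \eqref{eq:m}, $w^2\le10K$ at some point, and so $\max w^2\le20K+2(10^4+2)K\le3\cdot10^4K$. The right-hand side above is thus at least $(\frac{10}3\mu-2\mu)\max w^2\geq\mu\, w(0)^2$.
\end{proof}

For $f\in H^1(B_R;[0,1])$, the weakly anchored energy on the disc is
\begin{equation*}
F(f):=\int_{B_R}\left(|\nabla f|^2+W(f)\right)dx+\int_{\partial B_R}V(f)\,d\mathcal{H}^1 .
\end{equation*}

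\begin{lem}\label{lem:teeth}
Every $f\in H^1(\Omega_n;[0,1])$ satisfies
\begin{equation*}
\int_{\Omega_n}\left(|\nabla f|^2+W(f)\right)dx\ge F(f)-\frac{C}{n^2}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\theta_j=2\pi j/n$ and parametrize the $j$th tooth by the bi-Lipschitz map
\begin{equation*}
x(s,\vartheta)=(R+s)e^{i(\theta_j+a(s)(\vartheta-\theta_j))},\qquad0<s<1,\quad|\vartheta-\theta_j|<\pi/n.
\end{equation*}
The area element is $Rm(s)\,ds\,d\vartheta$, and $|\partial_sx|^2\le1+Cn^{-2}$. For almost every $\vartheta$, the function $g_\vartheta=f(x(\cdot,\vartheta))$ lies in $H^1(0,1)$ and $g_\vartheta(0)=f(Re^{i\vartheta})$. The energy in the teeth is therefore at least
\begin{equation*}
\frac{1}{1+Cn^{-2}}\int_0^{2\pi}J(g_\vartheta)\,R\,d\vartheta\ge\frac{1}{1+Cn^{-2}}\int_{\partial B_R}V(f)\,d\mathcal{H}^1 .
\end{equation*}
Since $V\le1$, the claim follows.
\end{proof}

The next proposition provides the objects $\rho$, $b$ and $f_*$ of Theorem \ref{thm:2}. Its proof uses only Lemma \ref{lem:V} and is given in Section \ref{sec:disc}.

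\begin{prop}\label{prop:disc}
There are $\delta>0$, $b\in(0,2]$, $\rho\in(R-1,R)$ and a radial Lipschitz function $f_*:\overline{B_R}\to[0,\frac12]$ with the following properties. It vanishes for $|x|\le\rho$, is strictly increasing in $|x|$ for $|x|\geq\rho$, satisfies $\|f_*\|_{L^2(B_R)}<\delta$, and is the unique minimizer of
\begin{equation*}
\mathcal{E}(f):=F(f)-b^2\,|\{f=0\}|
\end{equation*}
among all $f\in H^1(B_R;[0,1])$ with $\|f\|_{L^2(B_R)}\le\delta$.
\end{prop}

We next recall some standard facts about gauge invariance; see \cite{SS}. For a configuration $(u,A)$ we always write
\begin{equation*}
f:=|u|,\qquad h:=\kappa\curl A,\qquad Q:=f^{-2}\im(\bar u\nabla_Au),
\end{equation*}
with $Q:=0$ where $f=0$. Then $|\nabla_Au|^2=|\nabla f|^2+f^2|Q|^2$ almost everywhere. These quantities are unchanged by $(u,A)\mapsto(ue^{i\varphi},A+\nabla\varphi)$. On a smooth simply connected domain we may pass to the \emph{Coulomb gauge} $A=\nabla^\perp\xi$ with $\xi\in H^2\cap H^1_0$, in which $\|\curl A\|_{L^2}$ controls $\|A\|_{H^1}$. In particular, any pair with $u\in H^1\cap L^\infty$, $A\in L^2$ and $\curl A\in L^2$ is gauge equivalent to one in $H^1\times H^1$, and may serve as a competitor. We write $Y\times Z=Y_1Z_2-Y_2Z_1$.

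\begin{lem}\label{lem:curl}
Let $\gamma:[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ for large arguments. For $(u,A)\in H^1\times H^1$, in the sense of distributions,
\begin{equation}\label{eq:curl}
\curl\big(\gamma(f)Q\big)=\gamma'(f)\,\nabla f\times Q-\gamma(f)\curl A .
\end{equation}
\end{lem}

\begin{proof}
For smooth pairs this holds because $\curl Q=-\curl A$ on $\{f>0\}$. The expressions $\gamma(f)Q$ and $\gamma'(f)\nabla f\times Q$ are respectively linear and quadratic in $\nabla_Au$, with coefficients that are bounded continuous functions of $u$. The general case therefore follows by density.
\end{proof}

We now define the penalized problem. Put $r_i:=\rho+i(R-\rho)/4$ for $i=1,2,3$, and fix $\chi\in C_c^\infty(B_R;[0,1])$ with $\chi=1$ on $B_{r_3}$. The approximate degree is
\begin{equation*}
\D(A):=\frac1{2\pi}\int\chi\curl A\,dx .
\end{equation*}
Let $\Pi:\R\to\R$ be the continuous function that equals $k$ on $[k-\frac14,k+\frac14]$ for every $k\in\mathbb{Z}$ and is affine in between. It is $2$-Lipschitz, and $|\Pi(x)-x|\le\frac14$. Given $\Omega$, $n$, $\kappa$ and $N$ as in Theorem \ref{thm:2}, we minimize
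\begin{equation}\label{eq:pen}
\widetilde G(u,A):=G_\kappa(u,A)+50\,\kappa\,\big|\Pi(\D(A))-N\big|\quad\text{subject to}\quad\|u\|_{L^2(B_R)}\le\delta .
\end{equation}
The purpose of $\Pi$ is to make the penalty locally constant whenever $\D(A)$ is close to an integer.

\begin{prop}\label{prop:upper}
Problem \eqref{eq:pen} has a minimizer with $|u|\le1$. If $\e\le1$ in \eqref{eq:eps}, then
\begin{equation}\label{eq:upper}
\widetilde G(u,A)\le F(f_*)+\pi b^2\rho^2+C\e .
\end{equation}
\end{prop}

\begin{proof}
Replacing $u$ by $u/\max\{1,|u|\}$ preserves the constraint and does not raise the energy. A minimizing sequence with $|u|\le1$ is bounded in $H^1\times H^1$ in the Coulomb gauge, and $\D$ is weakly continuous. The direct method gives a minimizer.

Let $t=f_*(R)$. Extend $f_*$ to a radial Lipschitz function $\hat f$ on $\R^2$ which equals $\phi_t(r-R)$ on $[R,R+1]$, is affine on $[R+1,R+2]$ and equals $1$ for $r\ge R+2$. Take
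\begin{equation*}
\hat u=\hat f(r)e^{iN\theta},\qquad\hat A=N\min\{r^2/\rho^2,1\}\nabla\theta .
\end{equation*}
Then $|\nabla_{\hat A}\hat u|=|\nabla\hat f|$, $\curl\hat A=2N\rho^{-2}\one_{B_\rho}$ and $\D(\hat A)=N$. The integral of $|\nabla\hat f|^2+W(\hat f)$ over $\Omega_n$ is exactly $F(f_*)$, and over $\Omega\setminus\Omega_n$ it is at most $C\e$. The magnetic energy is $\pi(2\kappa N)^2\rho^{-2}\le\pi b^2\rho^2+C\e$.
\end{proof}

\section{$\eta$-Compactness in the Sheath}\label{sec:eta}

In Sections \ref{sec:eta}--\ref{sec:lower}, $(u,A)$ denotes a minimizer of \eqref{eq:pen} with $|u|\le1$. We measure its distance from the expected limit by the excess
\begin{equation*}
\Ex(u,A):=\|f-f_*\|_{H^1(B_R)}^2+\|fQ\|^2_{L^2(B_R)}+\|h-b\one_{B_\rho}\|_{L^2(B_R)}^2 .
\end{equation*}
A small excess does not by itself exclude vortices from the sheath, because the cost of a vortex tends to zero with $\kappa$. Minimality does exclude them, since removing one raises the penalty by only $O(\kappa)$.

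\begin{thm}[$\eta$-Compactness]\label{thm:eta}
There are $\eta,\kappa_1,C>0$ such that the following holds if $\kappa\le\kappa_1$ and $\Ex(u,A)\le\eta$. We have $\|u\|_{L^2(B_R)}<\delta$, the function $u$ is continuous in $B_R$ and has no zero on $\partial B_{r_2}$, and
\begin{equation}\label{eq:quant}
\big|\D(A)-\deg(u;\partial B_{r_2})\big|\le C\sqrt\kappa .
\end{equation}
\end{thm}

\begin{proof}
Take $\eta\le1$ so small that $\|f_*\|_{L^2(B_R)}+\sqrt\eta<\delta$, which gives the first claim. Take $\kappa_1<r_3-r_2$, and set $c_0:=f_*(r_1)/4$. Fix $\gamma$ as in Lemma \ref{lem:curl} with $\gamma=0$ on $[0,c_0]$ and $\gamma=1$ on $[2c_0,\infty)$. The vector field $Y:=A+\gamma(f)Q$ belongs to $L^2(B_R)$, and
\begin{equation}\label{eq:Y}
\curl Y=\kappa^{-1}(1-\gamma(f))h+\gamma'(f)\nabla f\times Q\in L^1(B_R).
\end{equation}
In particular, Stokes' formula holds for $Y$ on $B_r$ for almost every $r<R$.

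\medskip\noindent\underline{Choice of a Good Circle}:
By Fubini's theorem there is such a radius $r_0\in(r_1,r_2)$ for which $u|_{\partial B_{r_0}}\in H^1$ and
\begin{equation*}
\int_{\partial B_{r_0}}\left(|\nabla(f-f_*)|^2+|f-f_*|^2+f^2|Q|^2\right)d\mathcal{H}^1\le C\eta .
\end{equation*}
For small $\eta$, the one-dimensional Sobolev inequality gives $f\ge3c_0$ on this circle. Let $v(\theta)=(u/f)(r_0e^{i\theta})$ and let $d$ be the degree of $v$. On the same circle define
\begin{equation*}
\alpha(\theta):=\im(\bar vv'),\qquad\beta(\theta):=r_0\,Q\cdot e_\theta=\alpha(\theta)-r_0\,A\cdot e_\theta .
\end{equation*}
Then $\int_0^{2\pi}\beta^2\le C$ and $\int_{B_{r_0}}\curl Y=\int_0^{2\pi}\alpha=2\pi d$.

Let $U:=B_R\setminus B_{r_0}$ and $w:=(3c_0-f)_+\one_U\in H^1(B_R)$, and set
\begin{equation*}
X:=\int_U\left(|\nabla w|^2+f^2|Q|^2+h^2\right)dx,\qquad S:=\{x\in U:f(x)<2c_0\}.
\end{equation*}
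Since $f_*\ge4c_0$ in $U$, we have $|\{w>0\}|\le\eta/c_0^2$. As $f_*$ is Lipschitz, it follows that $X\le C\eta$. Moreover $w=0$ in $B_\rho$ and $w\geq c_0$ on $S$, so the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:S}
|S|\le C_pX^{p/2}\qquad\text{for every }p\in[2,\infty).
\end{equation}

\medskip\noindent\underline{Comparison of Flux and Degree}:
We have $A=Y-\gamma(f)Q$, and $\chi=1$ near $\overline{B_{r_0}}$. Hence
\begin{equation*}
2\pi\D(A)=2\pi d+\int_U\chi\curl Y\,dx+\int_U\gamma(f)\,\nabla\chi\times Q\,dx .
\end{equation*}
In $U$, the right-hand side of \eqref{eq:Y} vanishes outside $S$, and $|\nabla f|=|\nabla w|$ on $S$. Also $|Q|\le f|Q|/c_0$ wherever $\gamma(f)$ or $\gamma'(f)$ is nonzero. Using \eqref{eq:S} with $p=4$, we obtain
\begin{equation}\label{eq:Dd}
|\D(A)-d|\le C\left(\frac{|S|^{1/2}X^{1/2}}\kappa+X+X^{1/2}\right)\le C\left(\frac{X^{3/2}}\kappa+X^{1/2}\right).
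\end{equation}

\medskip\noindent\underline{Removal of the Outer Vortices}:
Let $\zeta(r)=(1-(r-r_0)/\kappa)_+$. Define $(\tilde u,\tilde A)=(u,A)$ in $B_{r_0}$, and
\begin{equation*}
\tilde u=\max\{f,3c_0\}\,v(\theta),\qquad\tilde A=\big(\alpha(\theta)-\zeta(r)\beta(\theta)\big)\nabla\theta\qquad\text{in }\Omega\setminus B_{r_0}.
\end{equation*}
The traces of $\tilde u$ and the tangential traces of $\tilde A$ match on $\partial B_{r_0}$. Thus $\tilde u\in H^1\cap L^\infty$, and $\tilde A$ and $\curl\tilde A$ are in $L^2$. The constraint in \eqref{eq:pen} holds because $||\tilde u|-f_*|\le|f-f_*|$ in $B_R$.

Outside $B_{r_0}$ we have $\tilde Q=\zeta\beta\nabla\theta$ and $\tilde h=-\kappa\zeta'\beta/r$. Both are bounded by $|\beta|/r$ and vanish for $r>r_0+\kappa$. Therefore
\begin{equation*}
\int_{\Omega\setminus B_{r_0}}\left(|\tilde u|^2|\tilde Q|^2+\tilde h^2\right)dx\le C\kappa\qquad\text{and}\qquad\D(\tilde A)=d.
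\end{equation*}
Replacing $f$ by $\max\{f,3c_0\}$ increases neither $W(f)$ nor $|\nabla f|$, and in $U$ it lowers $|\nabla f|^2$ by $|\nabla w|^2$. Hence $G_\kappa(\tilde u,\tilde A)\le G_\kappa(u,A)-X+C\kappa$. The penalty increases by at most $100\kappa|\D(A)-d|$. Minimality and \eqref{eq:Dd} now give
\begin{equation*}
X\le C\kappa+CX^{3/2}.
\end{equation*}
Since $X\le C\eta$, the last term can be absorbed when $\eta$ is small. We conclude that
\begin{equation}\label{eq:X}
X\le C\kappa\qquad\text{and}\qquad|\D(A)-d|\le C\sqrt\kappa .
\end{equation}

\medskip\noindent\underline{Pointwise Bound}:
The constraint is inactive and the penalty does not involve $u$, so the first equation of \eqref{eq:EL} holds. In the Coulomb gauge of $B_R$ we have $\|A\|_{H^1(B_R)}\le C/\kappa$ and
\begin{equation*}
\Delta u=2iA\cdot\nabla_Au-|A|^2u-(1-|u|^2)u .
\end{equation*}
The right-hand side has norm at most $C\kappa^{-2}$ in $L^{4/3}(B_R)$. Interior estimates and the embedding $W^{2,4/3}\subset C^{0,1/2}$ show that $u$ is continuous in $B_R$, and that
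\begin{equation*}
|f(x)-f(y)|\le C\kappa^{-2}|x-y|^{1/2}\qquad\text{for }x,y\in B_{r_3}.
\end{equation*}
Suppose $u$ vanishes at a point with $r_0\le|x|\le r_2$. Then $S$ contains half of a disc of radius $c\kappa^4$, so $|S|\ge c\kappa^8$. On the other hand, \eqref{eq:X} and \eqref{eq:S} with $p=18$ give $|S|\le C\kappa^9$. For small $\kappa_1$ this is impossible. Thus $u$ has no zero in that annulus, $\deg(u;\partial B_{r_2})=d$, and \eqref{eq:quant} follows from \eqref{eq:X}.
\end{proof}

\section{The Winding Number of Minimizers}\label{sec:wind}

We now identify the integer in \eqref{eq:quant}. The point is that one flux quantum can be added to the core, or taken from it, at a cost below $50\kappa$. This rests on a magnetic Poincar\'e inequality.

\begin{lem}\label{lem:poincare}
There are $\e_1,C>0$, depending only on $b$, such that if $A'\in H^1(B_2;\R^2)$ and $\|\curl A'-b\|_{L^2(B_2)}\le\e_1$, then
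\begin{equation*}
\int_{B_2}|v|^2\,dx\le C\int_{B_2}|\nabla_{A'}v|^2\,dx\qquad\text{for all }v\in H^1(B_2;\mathbb{C}).
\end{equation*}
\end{lem}

\begin{proof}
Otherwise there are $A_k$ and $v_k$ with $\|v_k\|_{L^2}=1$ such that $\curl A_k\to b$ and $\nabla_{A_k}v_k\to0$ in $L^2$. In the Coulomb gauge, $A_k\to A_\infty=\frac b2(-x_2,x_1)$ in $H^1$. The functions $|v_k|$ are bounded in $H^1$, hence in $L^4$, and so $v_k$ is bounded in $H^1$. A weak limit $v$ satisfies $\|v\|_{L^2}=1$ and $\nabla v=iA_\infty v$. Taking the curl gives $bv=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:winding}
After decreasing $\eta$ and $\kappa_1$, the hypotheses of Theorem \ref{thm:eta} imply that $\deg(u;\partial B_{r_2})=N$ and that $(u,A)$ is a local minimizer of $G_\kappa$.
\end{prop}

\begin{proof}
Let $d=\deg(u;\partial B_{r_2})$. By \eqref{eq:quant} we may assume $|\D(A)-d|<\frac14$, so that $\Pi(\D(A))=d$. Suppose that $d\ne N$, and let $\sigma=\pm1$ be the sign of $N-d$.

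The disc $B_\rho$ contains at least $c/\kappa$ disjoint discs of radius $2\sqrt\kappa$, and $f_*=0$ there. One of these, say $B'=B_{2\sqrt\kappa}(x_0)$, therefore satisfies
\begin{equation}\label{eq:small}
\int_{B'}\left(|\nabla_Au|^2+|h-b|^2\right)dx\le C\eta\kappa .
\end{equation}
The rescaled potential $\sqrt\kappa\,A(x_0+\sqrt\kappa\,y)$ has curl $h(x_0+\sqrt\kappa\,y)$, which is within $C\sqrt\eta$ of $b$ in $L^2(B_2)$. For small $\eta$, Lemma \ref{lem:poincare} gives
\begin{equation}\label{eq:small2}
\frac1\kappa\int_{B'}|u|^2\,dx\le C\eta\kappa .
\end{equation}

Use polar coordinates $(r,\theta)$ about $x_0$. Let $\zeta=\min\{1,(r/\sqrt\kappa-1)_+\}$, and set
\begin{equation*}
\hat u=\zeta u\,e^{i\sigma\theta},\qquad\hat A=A+\sigma\min\{r^2/\kappa,1\}\nabla\theta .
\end{equation*}
Then $|\hat u|\le|u|$, $|\nabla_{\hat A}\hat u|=|\nabla_A(\zeta u)|$ and $\hat h=h+2\sigma\one_{\{r<\sqrt\kappa\}}$. The energy density changes only in $B'$. By \eqref{eq:small}, \eqref{eq:small2} and $b\le2$,
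\begin{align*}
G_\kappa(\hat u,\hat A)-G_\kappa(u,A)&\le C\eta\kappa+\frac12|B'|+\int_{\{r<\sqrt\kappa\}}(4\sigma h+4)\,dx\\
&\le\left(14\pi+C\sqrt\eta\right)\kappa .
\end{align*}
For small $\eta$ this is less than $50\kappa$. But $\D(\hat A)=\D(A)+\sigma$, so the penalty drops by exactly $50\kappa$. This contradicts minimality, and hence $d=N$.

The conditions $\|u\|_{L^2(B_R)}<\delta$ and $|\D(A)-N|<\frac14$ define an open subset of $H^1\times H^1$ which contains our minimizer. On this set $\widetilde G=G_\kappa$, so $(u,A)$ minimizes $G_\kappa$ there.
\end{proof}

\section{Lower Bound for the Energy and Proof of the Theorems}\label{sec:lower}

What is left is to verify the smallness assumption of the last two sections.

\begin{lem}\label{lem:conv}
$\Ex(u,A)\to0$ as $\e\to0$.
\end{lem}

\begin{proof}
Since $4\pi b\le50$, the penalty satisfies
\begin{equation*}
50\kappa\big|\Pi(\D(A))-N\big|\ge4\pi b\kappa\big(N-\D(A)\big)-C\kappa\ge2\pi b^2\rho^2-2b\int\chi h\,dx-C\e .
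\end{equation*}
Combining this with Lemma \ref{lem:teeth} and \eqref{eq:upper}, and recalling that $\mathcal{E}(f_*)=F(f_*)-\pi b^2\rho^2$, we find
\begin{equation}\label{eq:lower}
F(f)+\int_{B_R}\left(f^2|Q|^2+h^2-2b\chi h\right)dx\le\mathcal{E}(f_*)+C\e .
\end{equation}

Take any sequence of data with $\e_k\to0$, and corresponding minimizers $(u_k,A_k)$. Their energies are bounded by \eqref{eq:upper}. Along a subsequence, $f_k\rightharpoonup f_0$ in $H^1(B_R)$ and $h_k\rightharpoonup h_0$ in $L^2(B_R)$. Then $f_k\to f_0$ in $L^2(B_R)$ and in $L^2(\partial B_R)$. In particular $0\le f_0\le1$ and $\|f_0\|_{L^2(B_R)}\le\delta$.

For $\zeta\in C_c^\infty(B_R)$ and $\gamma$ as in Lemma \ref{lem:curl}, identity \eqref{eq:curl} gives
\begin{equation*}
\int\zeta\gamma(f_k)h_k\,dx=\kappa_k\int\big(\zeta\gamma'(f_k)\nabla f_k+\gamma(f_k)\nabla\zeta\big)\times Q_k\,dx\longrightarrow0 .
\end{equation*}
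Thus $\gamma(f_0)h_0=0$ for every such $\gamma$, and $h_0$ vanishes almost everywhere outside $Z:=\{f_0=0\}$. Consequently
\begin{equation*}
\int_{B_R}\left(h_0^2-2b\chi h_0\right)dx\ge\int_Z(h_0-b\chi)^2\,dx-b^2|Z| .
\end{equation*}
Passing to the limit in \eqref{eq:lower}, we obtain
\begin{multline*}
\limsup_{k\to\infty}\int_{B_R}\left(|\nabla(f_k-f_0)|^2+f_k^2|Q_k|^2+|h_k-h_0|^2\right)dx\\
+\int_Z(h_0-b\chi)^2\,dx+\big(\mathcal{E}(f_0)-\mathcal{E}(f_*)\big)\le0 .
\end{multline*}
All three terms are nonnegative, the last by Proposition \ref{prop:disc}, so all three vanish. By uniqueness $f_0=f_*$. Then $h_0=b\one_{B_\rho}$, and $\Ex(u_k,A_k)\to0$. Since the original sequence was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:conv} there is $\e_0\in(0,\kappa_1]$ such that $\e\le\e_0$ implies $\Ex(u,A)\le\eta$. Theorem \ref{thm:eta} and Proposition \ref{prop:winding} then apply, and $r_2=(\rho+R)/2$. The convergence statement is Lemma \ref{lem:conv}.
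\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $\e_0<\min\{1,b\rho^2\}$. Fix $n\ge4/\e_0$. Let $\Psi$ be a conformal map from $\{|z|>1\}$ onto the exterior of the Jordan domain $\Omega_n$, with $\Psi(\infty)=\infty$. The curves $\Psi(\{|z|=1+\sigma\})$ bound simply connected real-analytic domains, which decrease to $\overline{\Omega_n}$ as $\sigma\downarrow0$. Since $\partial\Omega_n$ has zero area, one of these domains $\Omega$ satisfies $\Omega\subset B_{R+2}$ and $|\Omega\setminus\Omega_n|\le\e_0/4$. Set
\begin{equation*}
\kappa_0=\frac{\e_0}4,\qquad c_1=\frac{b\rho^2}2-\frac{\e_0}8,\qquad c_2=\frac{b\rho^2}2+\frac{\e_0}8,\qquad\mathcal{C}=\partial B_{r_2}.
\end{equation*}
For $\kappa$ and $N$ as in the statement we have $\e\le\e_0$, and we obtain a local minimizer of degree $N\geq1$. It solves \eqref{eq:EL}. If its supercurrent vanished, $\curl A$ would be constant, and hence zero by the boundary condition. This is impossible because $|\D(A)-N|<\frac14$.
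\end{proof}

\section{The Anchored Problem on a Disc}\label{sec:disc}

We close with the proof of Proposition \ref{prop:disc}. We first show that minimizers are uniformly small, and then compare them with $f_*$ along each ray. Put $\lambda:=\mu^2/2$.

\begin{lem}\label{lem:sup}
There is $\delta>0$ such that, for every $b>0$, the functional $\mathcal{E}$ attains its minimum on $\{f\in H^1(B_R;[0,1]):\|f\|_{L^2}\le\delta\}$, and every minimizer satisfies $f\le\lambda$.
\end{lem}

\begin{proof}
Existence follows from the direct method, since $|\{f>0\}|$ is lower semicontinuous under almost everywhere convergence. For the bound we use De Giorgi's truncation argument. Let $f$ be a minimizer and $k\in[\lambda/2,\lambda]$, and set $w=(f-k)_+$ and $E_k=\{f>k\}$. For small $\delta$ we have $|E_k|\le4\delta^2/\lambda^2\le|B_R|/2$. The function $\min\{f,k\}$ is admissible and has the same zero set as $f$. By minimality and the trace and Poincar\'e inequalities,
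\begin{equation*}
\int_{B_R}|\nabla w|^2\le\int_{B_R}w+2\int_{\partial B_R}w\le C\int_{B_R}|\nabla w| .
\end{equation*}
The Cauchy--Schwarz inequality then gives $\|\nabla w\|_{L^1}\le C|E_k|$. Hence $y(k):=\int_{B_R}(f-k)_+$ satisfies, for almost every $k$,
\begin{equation*}
y(k)\le|E_k|^{1/2}\|w\|_{L^2}\le C|E_k|^{1/2}\|\nabla w\|_{L^1}\le C|E_k|^{3/2}=C(-y'(k))^{3/2}.
\end{equation*}
If $y(\lambda)>0$, then $(y^{1/3})'\le-c$ on $[\lambda/2,\lambda]$, so $y(\lambda/2)\ge(c\lambda/2)^3$ with $c$ depending only on $R$. But $y(\lambda/2)\le|B_R|^{1/2}\delta$, which is a contradiction for small $\delta$.
\end{proof}

Fix this $\delta$. Then fix $t\in(0,\lambda)$ with $t|B_R|^{1/2}<\delta$, and let $I=I_t\in[4\mu,1]$ be given by Lemma \ref{lem:V}. Let $\varphi$ solve
\begin{equation*}
(r\varphi')'=-r\varphi(1-\varphi^2),\qquad\varphi(R)=t,\qquad\varphi'(R)=I .
\end{equation*}
As long as $|r-R|\le1$ and $0\le\varphi\le\lambda$, we have $|r\varphi'-RI|\le(R+1)\lambda$. Since $\lambda\le I/4$, this gives $I/2\le\varphi'\le2I$. Therefore $\varphi$ maps an interval $[\rho,\rho_1]\subset[R-\frac12,R+\frac12]$ diffeomorphically onto $[0,\lambda]$, with $\rho<R<\rho_1$. Define
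\begin{equation*}
b:=\varphi'(\rho)\in[2\mu,2],\qquad f_*:=0\ \text{ on }[0,\rho],\qquad f_*:=\varphi\ \text{ on }[\rho,R].
\end{equation*}
Then $0\le f_*\le t$ and $\|f_*\|_{L^2(B_R)}<\delta$.

Let $\omega(\tau):=b^2+W(\tau)-\frac12$, and note that $\omega\ge b^2-\lambda^2\ge3\mu^2$ on $[0,\lambda]$. The energy along a ray is
\begin{equation*}
L(g):=\int_0^R\left(g'^2+\omega(g)\one_{\{g>0\}}\right)r\,dr+R\,V(g(R)).
\end{equation*}

\begin{lem}\label{lem:ray}
Every $g\in H^1_{loc}((0,R];[0,\lambda])$ satisfies $L(g)\ge L(f_*)$, with equality only if $g=f_*$.
\end{lem}

\begin{proof}
On $[0,\lambda]$ let $\psi:=\varphi^{-1}$ and $p:=\varphi'\circ\psi\in[I/2,2I]$. The equation for $\varphi$ gives
\begin{equation}\label{eq:p}
\psi'=\frac1p,\qquad p'=-\frac1\psi-\frac{\tau(1-\tau^2)}p,\qquad(\omega-p^2)'=\frac{2p}\psi,\qquad\omega(0)=p(0)^2 .
\end{equation}
We use the calibration
\begin{equation*}
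H(r,\tau):=\frac{r^2}2\left(\omega(\tau)-p(\tau)^2\right)+\int_0^\tau\psi p .
\end{equation*}
It satisfies $H(r,0)=0$, $\partial_rH=r(\omega-p^2)$ and $\partial_\tau H=p\,(r^2/\psi+\psi)$. Let $z(r):=\psi(g(r))-r$, so that $g'=p(g)(1+z')$. A direct computation gives
\begin{equation}\label{eq:calib}
r\left(g'^2+\omega(g)\right)=\frac{d}{dr}H(r,g)+p(g)^2\left(rz'^2-\frac{z^2(1+z')}{\psi(g)}\right).
\end{equation}
For $g=f_*$ we have $z=0$ on $[\rho,R]$, and so $L(f_*)=H(R,t)+RV(t)$.

Suppose first that $g$ vanishes somewhere in $[R-1,R]$. Let $\rho'$ be its largest zero and let $T=g(R)$. On $[\rho',R]$ we have $|z|\le2$, and thus $|z^2(1+z')|\le2z^2+z'^2$. The last term of \eqref{eq:calib} is therefore at least
\begin{equation*}
\frac{I^2(R-2)}4\,z'^2-\frac{8I^2}{R-1}\,z^2 .
\end{equation*}
Moreover $\int_{\rho'}^Rz^2\le2z(R)^2+2\int_{\rho'}^Rz'^2$ and $|z(R)|=|\psi(T)-\psi(t)|\le2|T-t|/I$. We integrate \eqref{eq:calib} over $[\rho',R]$ and drop the nonnegative contribution of $(0,\rho')$ to $L$. Since $R\ge10^6$, this gives
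\begin{equation}\label{eq:L}
L(g)\ge H(R,T)+RV(T)-(T-t)^2+I^2\int_{\rho'}^Rz'^2\,dr .
\end{equation}

Next, $\partial_\tau H(R,t)=2RI$. By \eqref{eq:p}, on $[0,\lambda]$ we have
\begin{equation*}
|\partial_\tau^2H(R,\cdot)|=\left|p'\Big(\frac{R^2}\psi+\psi\Big)+1-\frac{R^2}{\psi^2}\right|\le3R\left(\frac1{R-1}+\frac{2\lambda}I\right)+1\le5+\frac34\mu R .
\end{equation*}
Insert Taylor's formula for $H(R,\cdot)$ and the inequality \eqref{eq:convex} into \eqref{eq:L}. The terms linear in $T-t$ cancel, and we are left with
\begin{equation*}
L(g)-L(f_*)\ge\left(\frac58\mu R-\frac72\right)(T-t)^2+I^2\int_{\rho'}^Rz'^2\,dr .
\end{equation*}
The coefficient in parentheses is positive because $\mu R\ge10$. Hence $L(g)\geq L(f_*)$. Equality forces $T=t$, then $z=0$ on $[\rho',R]$, and $g=0$ on $(0,\rho')$. This means $g=f_*$.

If instead $g>0$ on $[R-1,R]$, then
\begin{equation*}
L(g)\ge3\mu^2(R-1)+RV(0)-2R\lambda>RV(0)=L(0),
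\end{equation*}
and $L(0)\ge L(f_*)$ by the first case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Let $f$ be a minimizer given by Lemma \ref{lem:sup}, so that $f\le\lambda$. Dropping the angular derivative and applying Lemma \ref{lem:ray} on almost every ray, we get
\begin{equation*}
\mathcal{E}(f)\ge\left(\tfrac12-b^2\right)|B_R|+\int_0^{2\pi}L\big(f(\cdot\,e^{i\theta})\big)\,d\theta\ge\left(\tfrac12-b^2\right)|B_R|+2\pi L(f_*)=\mathcal{E}(f_*).
\end{equation*}
Since $f_*$ is admissible, equality holds throughout. By Lemma \ref{lem:ray}, $f=f_*$ on almost every ray.
\end{proof}

\begin{thebibliography}{CGOS18}

\bibitem[ABvB23]{ABvB}
S.~Alama, L.~Bronsard, and L.~van Brussel.
\newblock On minimizers of the 2D Ginzburg--Landau energy with tangential anchoring.
\newblock arXiv:2301.05361, 2023.

\bibitem[AC81]{AC}
H.~W. Alt and L.~A. Caffarelli.
\newblock Existence and regularity for a minimum problem with free boundary.
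\newblock {\em J. Reine Angew. Math.}, 325:105--144, 1981.

\bibitem[Alm99]{Alm}
L.~Almeida.
\newblock Topological sectors for Ginzburg--Landau energies.
\newblock {\em Rev. Mat. Iberoamericana}, 15:487--545, 1999.

\bibitem[BC97]{BC}
R.~Brizzi and J.-P. Chalot.
\newblock Boundary homogenization and Neumann boundary value problem.
\newblock {\em Ricerche Mat.}, 46:341--387, 1997.

\bibitem[BMR11]{BMR}
L.~Berlyand, O.~Misiats, and V.~Rybalko.
\newblock Minimizers of the magnetic Ginzburg--Landau functional in simply connected domain with prescribed degree on the boundary.
\newblock {\em Commun. Contemp. Math.}, 13:53--66, 2011.

\bibitem[BR10]{BR}
L.~Berlyand and V.~Rybalko.
\newblock Solutions with vortices of a semi-stiff boundary value problem for the Ginzburg--Landau equation.
\newblock {\em J. Eur. Math. Soc.}, 12:1497--1531, 2010.

\bibitem[CGOS18]{CGOS}
S.~Conti, M.~Goldman, F.~Otto, and S.~Serfaty.
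\newblock A branched transport limit of the Ginzburg--Landau functional.
\newblock {\em J. \'Ec. polytech. Math.}, 5:317--375, 2018.

\bibitem[JM94]{JM94}
S.~Jimbo and Y.~Morita.
\newblock Stability of nonconstant steady-state solutions to a Ginzburg--Landau equation in higher space dimensions.
\newblock {\em Nonlinear Anal.}, 22:753--770, 1994.

\bibitem[JM96]{JM96}
S.~Jimbo and Y.~Morita.
\newblock Ginzburg--Landau equations and stable solutions in a rotational domain.
\newblock {\em SIAM J. Math. Anal.}, 27:1360--1385, 1996.

\bibitem[JMS04]{JMS}
R.~Jerrard, A.~Montero, and P.~Sternberg.
\newblock Local minimizers of the Ginzburg--Landau energy with magnetic field in three dimensions.
\newblock {\em Comm. Math. Phys.}, 249:549--577, 2004.

\bibitem[JS02]{JS}
S.~Jimbo and P.~Sternberg.
\newblock Nonexistence of permanent currents in convex planar samples.
\newblock {\em SIAM J. Math. Anal.}, 33:1379--1392, 2002.

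\bibitem[JZ98]{JZ}
S.~Jimbo and J.~Zhai.
\newblock Ginzburg--Landau equation with magnetic effect: non-simply-connected domains.
\newblock {\em J. Math. Soc. Japan}, 50:663--684, 1998.

\bibitem[KS89]{KS}
R.~V. Kohn and P.~Sternberg.
\newblock Local minimisers and singular perturbations.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 111:69--84, 1989.

\bibitem[RS96]{RS}
J.~Rubinstein and P.~Sternberg.
\newblock Homotopy classification of minimizers of the Ginzburg--Landau energy and the existence of permanent currents.
\newblock {\em Comm. Math. Phys.}, 179:257--263, 1996.

\bibitem[Ser05]{Ser}
S.~Serfaty.
\newblock Stability in 2D Ginzburg--Landau passes to the limit.
\newblock {\em Indiana Univ. Math. J.}, 54:199--221, 2005.

\bibitem[SS07]{SS}
E.~Sandier and S.~Serfaty.
\newblock {\em Vortices in the Magnetic Ginzburg--Landau Model}.
\newblock Birkh\"auser, 2007.

\bibitem[Str94]{Str}
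M.~Struwe.
\newblock On the asymptotic behavior of minimizers of the Ginzburg--Landau model in 2 dimensions.
\newblock {\em Differential Integral Equations}, 7:1613--1624, 1994.

\end{thebibliography}

\end{document}
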